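# A short proof of stability in the homology of unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a ring whose additive group is finitely generated. Putman, Sam and Snowden proved that the homology of the unitriangular groups $U_n(R)$, with coefficients in a finitely generated $\mathrm{OVI}(R)$-module, is a finitely generated $\mathrm{OI}$-module. We give a short, elementary proof of this theorem and of the noetherianity theorem on which it rests. Noetherianity comes from a single semidirect product decomposition. The homological part comes from showing that homology in degree $i$ is carried by cells involving at most $2i$ matrix indices, apart from pivots.

## 1. Introduction

Throughout, $k$ is a commutative noetherian ring. The ring $R\ne0$ is not necessarily commutative, and its additive group is finitely generated. Write $[n]=\{1,\dots,n\}$, and let $U_n$ be the group of upper unitriangular $n\times n$ matrices over $R$.

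The categories $\mathrm{OI}$ and $\mathrm{OVI}$ both have the integers $n\ge0$ as objects.

- A morphism $m\to n$ in $\mathrm{OI}$ is an increasing injection $f:[m]\to[n]$.
- A morphism $m\to n$ in $\mathrm{OVI}$ is an $n\times m$ matrix over $R$ whose $j$th column has a $1$ in row $f(j)$ and zeros below it, for some $f\in\mathrm{OI}(m,n)$. We call $f$ its *pivot map*. Composition is matrix multiplication.

These are skeleta of the categories in [PSS]. (To regard $R^n$ as a left module, replace $R$ by its opposite ring.) A *module* over either category is a functor to $k$-modules.

For $f\in\mathrm{OI}(m,n)$, let $\iota_f$ be the matrix whose columns are the standard basis vectors $e_{f(1)},\dots,e_{f(m)}$. Let $f_*:U_m\to U_n$ place a matrix in the rows and columns $f([m])$ and extend it by the identity. Then
$$\iota_f\,g=f_*(g)\,\iota_f\qquad(g\in U_m).\tag{1}$$
So for an $\mathrm{OVI}$-module $M$, the pairs $(f_*,M(\iota_f))$ make $n\mapsto H_i(U_n,M(n))$ an $\mathrm{OI}$-module, denoted $H_i(U,M)$.

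**Theorem A** ([PSS, Theorem 1.4]). *If $M$ is a finitely generated $\mathrm{OVI}$-module, then $H_i(U,M)$ is a finitely generated $\mathrm{OI}$-module for every $i\ge0$.*

**Theorem B** ([PSS, Theorem 1.5]). *Every finitely generated $\mathrm{OVI}$-module is noetherian.*

### Previous work

To my knowledge, the only earlier proof of either theorem in this generality is the one in [PSS].

Its proof of Theorem B first lifts $R$ to a torsion-free ring and chooses a positive cone. Then, for the $d$th principal projective, it passes through $2d$ auxiliary posets of submodules, each defined by four conditions. Its deduction of Theorem A uses Kan extensions, shift functors, finite generation of tensor products, the Hochschild–Serre spectral sequence and a double induction.

Easier arguments were known in special cases. Dwyer [D] determined $H_*(U_n(\mathbb Z),\mathbb Q)$. Theorem B has a short proof for finite $R$ [PSS, §4.2]. For torsion-free $R$ and trivial coefficients, an approach to Theorem A through Lie algebra homology is outlined at the end of [PSS, §6.3].

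### What is new

We prove both theorems in full, replacing the machinery just listed by two arguments.

1. The morphisms $d\to n$ with given pivots form a torsor under a group $A\rtimes U_d$, where $A$ is abelian and $U_d$ *does not depend on $n$*. Theorem B then follows from two classical leading-term arguments: Cohen's for $A$, followed by Hall's for $U_d$. Torsion in $R$ needs no special treatment.
2. We filter the bar complex by the number of matrix indices a cell involves, and prove a vanishing range for the graded pieces (Proposition 7). The proof uses one explicit chain homotopy and two long exact sequences.

The second argument also gives a bound not stated in [PSS]: over a field, $\dim H_i(U_n,k)=O(n^{2i})$.

Three short reductions are kept from [PSS] and proved again here: passing to leading pivots, applying Shapiro's lemma, and the final dimension shift. That paper also draws on the arguments of Cohen and Hall, but interleaves them. Proposition 7 is in the spirit of the coset complexes of Abels and Holz [AH]. Its use parallels work on congruence subgroups [P, CEFN, GL].

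Besides textbook algebra and group homology [B], the proofs of Theorems A and B use only Higman's lemma, which is stated in §3.

## 2. The principal projectives

Put $P_d(n)=k[\mathrm{OVI}(d,n)]$. An $\mathrm{OVI}$-module is finitely generated exactly when it is a quotient of a finite direct sum of modules $P_d$. A module is *noetherian* if its submodules satisfy the ascending chain condition (ACC), or equivalently are all finitely generated. This property passes to submodules, quotients and extensions.

Identify $\alpha\in\mathrm{OI}(d,n)$ with its image $\{\alpha_1<\dots<\alpha_d\}\subseteq[n]$. Let $X_{n,\alpha}$ be the set of matrices with pivot map $\alpha$. As $U_n$-modules,
$$P_d(n)=\bigoplus_\alpha k[X_{n,\alpha}].\tag{2}$$
Define two subgroups of $U_n$:
$$G_{n,\alpha}=\{g: ge_b=e_b\text{ for all }b\notin\alpha\},\qquad S_{n,\alpha}=\{g: ge_b=e_b\text{ for all }b\in\alpha\}.$$
The matrix $g\iota_\alpha$ consists of the columns of $g$ indexed by $\alpha$. Therefore:

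- $G_{n,\alpha}$ acts simply transitively on $X_{n,\alpha}$;
- $S_{n,\alpha}$ is the stabilizer of $\iota_\alpha$ in $U_n$.

Each $f\in\mathrm{OI}(m,n)$ maps $G_{m,\alpha}$ into $G_{n,f(\alpha)}$ and $S_{m,\alpha}$ into $S_{n,f(\alpha)}$. We use the groups $G$ for Theorem B and the groups $S$ for Theorem A.

We write $\varepsilon_{ab}(r)$ for the elementary matrix with entry $r$ in position $(a,b)$.

## 3. Noetherianity

### Standard tools

A quasi-ordered set is a *well-quasi-order* (wqo) if every infinite sequence in it has an infinite weakly increasing subsequence. The set $\mathbb N$ is a wqo, and so are finite products and finite disjoint unions of wqos.

**Higman's lemma** [Hi]. *The finite words over a wqo form a wqo, where $u_1\cdots u_m\le v_1\cdots v_n$ means that some $f\in\mathrm{OI}(m,n)$ satisfies $u_a\le v_{f(a)}$ for all $a$.*

**Lemma 1.** *If $W$ is a wqo and $L$ is a poset with ACC, then the order-preserving maps $W\to L$, ordered pointwise, satisfy ACC.*

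*Proof.* Suppose $\phi_1<\phi_2<\cdots$. Choose $w_j$ with $\phi_j(w_j)<\phi_{j+1}(w_j)$, and take an infinite set of indices along which $w_j$ weakly increases. For $j<j'$ in this set,
$$\phi_j(w_j)<\phi_{j+1}(w_j)\le\phi_{j'}(w_{j'}).$$
This contradicts ACC in $L$. ∎

Let $V=\bigoplus_wV_w$ be a direct sum of $k$-modules over a well-ordered index set. For a submodule $I\subseteq V$, let $\mathrm{in}_w(I)\subseteq V_w$ be the set of $w$-components of elements of $I\cap\bigoplus_{v\le w}V_v$.

**Lemma 2.** *If $I\subseteq J$ and $\mathrm{in}_w(I)=\mathrm{in}_w(J)$ for all $w$, then $I=J$.*

*Proof.* Otherwise choose an element of $J\setminus I$ whose top nonzero component has the least possible index. Subtracting an element of $I$ with the same top component gives a contradiction. ∎

### The arguments of Cohen and Hall

Fix $d\geq 0$. A *marked set* is a pair $x=(n,\alpha)$ with $\alpha\subseteq[n]$ and $|\alpha|=d$. A map $(m,\alpha)\to(n,\beta)$ is an $f\in\mathrm{OI}(m,n)$ with $f(\alpha)=\beta$. A *system* of groups or rings is a functor on marked sets. For example, the groups $G_{n,\alpha}$ form a system $G$.

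An *ideal* in a system of rings $\Lambda$ is a family of left ideals $I_x\subseteq\Lambda_x$ with $f_*(I_x)\subseteq I_y$ for all $f:x\to y$. Call $\Lambda$ *noetherian* if its ideals satisfy ACC. A quotient of a noetherian system is noetherian.

The next lemma is a variant of Cohen's theorem [C]; see also [HS, NR].

**Lemma 3.** *For any finite set $\Omega$, the system of polynomial rings*
$$B_{n,\alpha}=k[z_{a,\omega}:a\in[n],\ \omega\in\Omega],\qquad f_*(z_{a,\omega})=z_{f(a),\omega},$$
*is noetherian.*

*Proof.* Let $W$ be the set of pairs $(x,u)$, where $x$ is a marked set and $u$ is a monomial of $B_x$. Put $(x,u)\le(y,v)$ if $f_*(u)$ divides $v$ for some $f:x\to y$.

Encode $((n,\alpha),u)$ as a word of length $n$ over $\mathbb N^\Omega\sqcup\mathbb N^\Omega$. Its $a$th letter lists the exponents of the $z_{a,\omega}$ in $u$, and lies in the first copy of $\mathbb N^\Omega$ exactly when $a\in\alpha$. Every such word has exactly $d$ letters in the first copy, so an embedding of these words is a map of marked sets. By Higman's lemma, $W$ is a wqo.

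Fix an order on $\Omega$. Order the variables lexicographically by $(a,\omega)$, and then order the monomials of each $B_x$ lexicographically. This is a well-ordering, preserved by each $f_*$ and by multiplication by monomials.

For an ideal $I$, define the ideal $\phi_I(x,u)\subseteq k$ by $\mathrm{in}_u(I_x)=\phi_I(x,u)\,u$. Applying $f_*$ and multiplying by $v/f_*(u)$ shows that $\phi_I$ is order-preserving on $W$. By Lemma 2, the map $I\mapsto\phi_I$ is strictly increasing. Now apply Lemma 1. ∎

The following is Hall's argument [Ha], applied to systems.

**Lemma 4.** *Let $H\subseteq K$ be systems of groups. Suppose there are elements $t_x\in K_x$ such that $t_x$ normalizes $H_x$, $K_x=\langle t_x\rangle H_x$, and $f_*(t_x)=t_y$ for all $f:x\to y$. If $k[H]$ is noetherian, then so is $k[K]$.*

*Proof.* The system $K$ is a quotient of $H\rtimes\mathbb Z$, where the generator $t$ of $\mathbb Z$ acts on $H_x$ as conjugation by $t_x$. So we may assume that
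$$k[K_x]=\bigoplus_{j\in\mathbb Z}t^jk[H_x].$$
For an ideal $I$, put $I_x^+=I_x\cap\bigoplus_{j\ge0}t^jk[H_x]$. For $m\geq0$, define $\phi_I(m)_x\subseteq k[H_x]$ by $\mathrm{in}_m(I_x^+)=t^m\phi_I(m)_x$.

For $h\in H_x$, left multiplication by $t^mht^{-m}$ preserves every summand and sends $t^mu$ to $t^mhu$. The maps $f_*$ fix $t$. Hence $\phi_I(m)$ is an ideal of $k[H]$. Left multiplication by $t$ shows that $\phi_I(m)\subseteq\phi_I(m+1)$.

If $I\subseteq J$ and $\phi_I=\phi_J$, then $I^+=J^+$ by Lemma 2. Every element of $J_x$ is moved into $J_x^+$ by a power of the unit $t$, so $I=J$. Now apply Lemma 1 with $W=\mathbb N$. ∎

### Proof of Theorem B

The filtration of $U_d$ by superdiagonals has quotients that are finite powers of $(R,+)$. So $U_d$ is *polycyclic*: it has a series
$$1=\Delta_0\lhd\Delta_1\lhd\dots\lhd\Delta_\ell=U_d,\qquad \Delta_j=\langle\delta_j\rangle\Delta_{j-1}.$$

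**Proposition 5.** *The system $k[G]$ is noetherian.*

*Proof.* Let $\pi:G_{n,\alpha}\to U_d$ take a matrix to its $\alpha\times\alpha$ submatrix. This is a homomorphism, since it gives the action on $R^n/\langle e_b:b\notin\alpha\rangle$. It has the section $\alpha_*:U_d\to G_{n,\alpha}$. Both $\pi$ and this section commute with maps of marked sets.

The kernel $A_{n,\alpha}$ consists of the matrices $1+\nu$ with $\nu$ supported in positions $(a,b)$ such that $a<b$, $a\notin\alpha$ and $b\in\alpha$. The product of any two such $\nu$ is zero. So $A_{n,\alpha}$ is abelian, with one factor $(R,+)$ for each of these positions.

Choose a finite set $R_0$ that generates $(R,+)$ as a monoid, and take $\Omega=[d]\times R_0$ in Lemma 3. The rule
$$z_{a,(j,r)}\longmapsto\begin{cases}\varepsilon_{a,\alpha_j}(r)&\text{if }a\notin\alpha\text{ and }a<\alpha_j,\\ 1&\text{otherwise}\end{cases}$$
defines a surjection of systems $B\to k[A]$. Hence $k[A]$ is noetherian.

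Now apply Lemma 4 successively to $\pi^{-1}(\Delta_{j-1})\subseteq\pi^{-1}(\Delta_j)$ for $j=1,\dots,\ell$, with $t_{n,\alpha}=\alpha_*(\delta_j)$. ∎

*Proof of Theorem B.* It suffices to show that $P_d$ is noetherian. Order the summands of (2) lexicographically by $\alpha$. For a submodule $M\subseteq P_d$, simple transitivity lets us define $I_{n,\alpha}\subseteq k[G_{n,\alpha}]$ by
$$\mathrm{in}_\alpha(M(n))=I_{n,\alpha}\,\iota_\alpha.$$
This is a left ideal, because $U_n$ preserves $M(n)$ and every summand of (2). Increasing injections preserve the lexicographic order, and $\iota_f\,g\,\iota_\alpha=f_*(g)\,\iota_{f(\alpha)}$ by (1). So $I$ is an ideal of $k[G]$.

The map $M\mapsto I$ is strictly increasing by Lemma 2, and Proposition 5 finishes the proof. ∎

We also record two well-known facts, due respectively to Sam and Snowden [SS] and, in essence, to Hall [Ha].

**Corollary 6.** (a) *Finitely generated $\mathrm{OI}$-modules are noetherian.*

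(b) *For any subgroup $\Gamma\le U_n$, each $H_i(\Gamma,k)$ is a finitely generated $k$-module.*

*Proof.* (a) The pivot functor $\mathrm{OVI}\to\mathrm{OI}$ is full and bijective on objects. So pulling back an $\mathrm{OI}$-module along it changes neither its submodules nor its generating sets, and Theorem B applies.

(b) As a subgroup of a polycyclic group, $\Gamma$ is polycyclic. Lemma 3 with $\Omega=\varnothing$, followed by Lemma 4 for constant systems, shows that $k[\Gamma]$ is left noetherian. Hence $k$ has a resolution by finitely generated free $k[\Gamma]$-modules. ∎

## 4. A vanishing range

In this section $n$ is fixed, and the finiteness assumptions on $R$ and $k$ are not used.

For $p\in[n]$, let $U^p\le U_n$ be the subgroup of matrices whose $p$th row and $p$th column agree with those of the identity. Define the *support* of a tuple of elements of $U_n$ by
$$\operatorname{supp}(g_0,\dots,g_i)=\{p\in[n]: g_0,\dots,g_i\text{ do not all lie in one left coset of }U^p\}.$$
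Left translation preserves the support, and deleting an entry cannot enlarge it.

For $\Gamma\le U_n$, let $E(\Gamma)$ be the standard free resolution of $k$ over $k[\Gamma]$. Thus $E_i(\Gamma)=k[\Gamma^{i+1}]$ for $i\ge0$, and the differential is the alternating sum of deletions.

For $T\subseteq[n]$, the tuples whose support does not contain $T$ span a subcomplex. Let $E(\Gamma,T)$ be the quotient. It is a complex of free $k[\Gamma]$-modules, with $k$-basis the tuples whose support contains $T$.

A *pattern* is a set $\Pi$ of pairs $(a,b)$ with $1\le a<b\le n$ that is transitive as a relation. Its *pattern group* consists of the matrices in $U_n$ whose off-diagonal entries vanish outside $\Pi$.

**Proposition 7.** *Let $\Gamma$ be a pattern group and let $T\subseteq[n]$. If $2i<|T|$, then $H_i(E(\Gamma,T))=0$. The same holds for the complex of coinvariants $E(\Gamma,T)_\Gamma$.*

*Proof.* A nonnegatively graded complex of projectives that is exact in degrees $\le i$ has a contracting homotopy in those degrees. So the second statement follows from the first.

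We prove the first for all $T$ and $i$ by induction on $|\Pi|$. We may assume $T\ne\varnothing$. If $\Pi=\varnothing$, then all supports are empty and $E(\Gamma,T)=0$.

Otherwise choose $(a,b)\in\Pi$ with $b-a$ minimal. No $c$ has both $(a,c)\in\Pi$ and $(c,b)\in\Pi$. Hence $\Pi\setminus\{(a,b)\}$ is a pattern, and
$$\chi:\Gamma\to(R,+),\qquad\chi(g)=g_{ab},$$
is a homomorphism whose kernel $N$ is the group of that pattern. Put $T'=T\setminus\{a,b\}$.

*Step 1: the inclusion $E(N,T')\to E(\Gamma,T')$ is surjective on homology.*

Define a map of sets $\rho:\Gamma\to N$ by $\rho(g)=g\,\varepsilon_{ab}(-\chi(g))$. Applied entrywise, it gives a chain map $E(\Gamma)\to E(\Gamma)$. This map is homotopic to the identity by the usual prism operator
$$h(g_0,\dots,g_i)=\sum_{j=0}^i(-1)^j(g_0,\dots,g_j,\rho(g_j),\dots,\rho(g_i)).$$
For $p\in T'$ we have $\rho(g)\in gU^p$, since $p\neq a,b$. So if a tuple lies in one left coset of $U^p$, then so does every tuple occurring in its image under $\rho$ or $h$. Thus $\rho$ and $h$ descend to $E(\Gamma,T')$. The identity of this complex is therefore homotopic to a map with image in $E(N,T')$.

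*Step 2: comparing $T$ with $T'$.*

Let $V$ be $T$ or $T'$. The tuples on which $\chi$ is constant span a subcomplex of $E(\Gamma,V)$. It is a direct sum of left translates of $E(N,V)$, so there is an exact sequence
$$0\to\bigoplus_{\Gamma/N}E(N,V)\to E(\Gamma,V)\to Q\to0.\tag{3}$$
Here $Q$ has as basis the tuples on which $\chi$ is not constant and whose support contains $V$.

Now $\chi$ vanishes on $\Gamma\cap U^a$ and on $\Gamma\cap U^b$. So a tuple on which $\chi$ is not constant automatically has both $a$ and $b$ in its support. Hence *$Q$ is the same quotient of $E(\Gamma)$ for $V=T$ and for $V=T'$.*

Let $2i<|T|$. By Step 1, the long exact sequence of (3) for $V=T'$ gives an injection
$$H_i(Q)\hookrightarrow\bigoplus_{\Gamma/N}H_{i-1}(E(N,T')).$$
The target vanishes by induction, since $2(i-1)<|T|-2\le|T'|$. So $H_i(Q)=0$. Also $H_i(E(N,T))=0$ by induction. The long exact sequence of (3) for $V=T$ now gives $H_i(E(\Gamma,T))=0$. ∎

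## 5. Proof of Theorem A

**Proposition 8.** *For all $i,d\ge0$, the $\mathrm{OI}$-module $H_i(U,P_d)$ is finitely generated.*

*Proof.* By (2) and Shapiro's lemma,
$$H_i(U_n,P_d(n))\cong\bigoplus_\alpha H_i(S_{n,\alpha},k).$$
This isomorphism is induced by the inclusions $S_{n,\alpha}\le U_n$ and the maps $k\to P_d(n)$, $1\mapsto\iota_\alpha$, so it commutes with $\mathrm{OI}$-morphisms. Thus $H_i(U,P_d)\cong H_i(C)$, where $C$ is the complex of $\mathrm{OI}$-modules
$$C(n)=\bigoplus_\alpha E(S_{n,\alpha})_{S_{n,\alpha}}.$$

*The support filtration.* In degree $i$, the complex $C(n)$ has a basis of *cells* $(\alpha;1,g_1,\dots,g_i)$ with $g_j\in S_{n,\alpha}$. Define the support of such a cell to be $\alpha\cup\operatorname{supp}(1,g_1,\dots,g_i)$. This is the smallest set $Z\supseteq\alpha$ such that every $g_j$ agrees with the identity outside $Z\times Z$.

The differential does not enlarge supports, and $f_*$ takes a cell with support $Z$ to one with support $f(Z)$. So the cells with support of size at most $s$ span a subcomplex of $\mathrm{OI}$-modules $F^s\subseteq C$. We have $F^{-1}=0$, and $F^s(n)=C(n)$ for $s\ge n$. Put
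$$D^s=C(s)/F^{s-1}(s)=\bigoplus_{\alpha\subseteq[s],\ |\alpha|=d}E(S_{s,\alpha},[s]\setminus\alpha)_{S_{s,\alpha}}.$$
A cell of $C(n)$ with support of size $s$ is $f_*(\sigma)$ for a unique $f\in\mathrm{OI}(s,n)$ and a unique cell $\sigma$ of $C(s)$ with support $[s]$. Hence $F^s/F^{s-1}\cong k[\mathrm{OI}(s,-)]\otimes_kD^s$, and
$$H_i(F^s/F^{s-1})\cong k[\mathrm{OI}(s,-)]\otimes_kH_i(D^s).\tag{4}$$

*Each $H_i(F^s)$ is finitely generated.* We induct on $s$, treating all $i$ at once and starting from $F^{-1}=0$. By induction, the homology groups of $F^{s-1}(s)$ are finitely generated over $k$, since $\mathrm{OI}$ has finite morphism sets. So are those of $C(s)$, by Corollary 6(b), and therefore so are those of $D^s$. Thus (4) is a finitely generated $\mathrm{OI}$-module. Corollary 6(a) and the exact sequence
$$H_i(F^{s-1})\to H_i(F^s)\to H_i(F^s/F^{s-1})\tag{5}$$
complete the induction.

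*The map $H_i(F^{d+2i})\to H_i(C)$ is surjective.* The group $S_{s,\alpha}$ is the pattern group of $\{(a,b):a<b,\ b\notin\alpha\}$, and $|[s]\setminus\alpha|=s-d$. So Proposition 7 gives $H_i(D^s)=0$ for $s>d+2i$. By (4) and (5), the map $H_i(F^{s-1})\to H_i(F^s)$ is surjective for all such $s$. Since $F^s(n)=C(n)$ for $s\ge n$, the claim follows.

Thus $H_i(C)$ is a quotient of a finitely generated $\mathrm{OI}$-module. ∎

*Proof of Theorem A.* We induct on $i$, starting from $H_{-1}=0$. Choose an exact sequence $0\to M'\to P\to M\to0$ with $P$ a finite direct sum of modules $P_d$. By Theorem B, $M'$ is finitely generated. Consider the exact sequence of $\mathrm{OI}$-modules
$$H_i(U,P)\to H_i(U,M)\to H_{i-1}(U,M').$$
The left term is finitely generated by Proposition 8, and the right term by induction. By Corollary 6(a), so is the middle term. ∎

**Corollary 9.** *If $k$ is a field, then $\dim H_i(U_n,P_d(n))$ agrees for large $n$ with a polynomial in $n$ of degree at most $d+2i$. In particular, $\dim H_i(U_n,k)$ is eventually a polynomial of degree at most $2i$.*

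*Proof.* The dimension of a finitely generated $\mathrm{OI}$-module over a field is eventually polynomial in $n$ [SS, §7.1]. By (4), (5) and the surjectivity proved above,
$$\dim H_i(U_n,P_d(n))\le\sum_{s=0}^{d+2i}\binom ns\dim H_i(D^s).$$
The numbers $\dim H_i(D^s)$ are finite and independent of $n$, which gives the degree bound. The last statement is the case $d=0$. ∎
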